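# Green's higher Abel-Jacobi map at almost every complex point

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper studies how much of rational equivalence is seen by Green's higher Abel-Jacobi map for zero-cycles on a surface. Chow groups and Hodge structures have rational coefficients throughout.

For a smooth projective complex surface $S$, the filtration predicted by Bloch and Beilinson is

$$\mathrm{CH}_0(S)\supset \mathrm{CH}_0(S)_{\rm hom}\supset \mathrm{CH}_0(S)_{\rm alb}\supset 0 .$$

The last piece is infinite dimensional when $h^{2,0}(S)\ne0$, by Mumford [19]. A recent preprint [20], which we do not use, proves Bloch's conjecture that it vanishes when $h^{2,0}(S)=0$. In order to detect it by periods, Green [12] constructed a map

$$\psi_2^2:\mathrm{CH}_0(S)_{\rm alb}\to J_2^2(S)$$

and conjectured that it is injective. Voisin [23] disproved this by exhibiting a real subtorus of a Jacobian on which $\psi_2^2$ vanishes; further examples are in [6]. She also showed that $\psi_2^2$ determines Mumford's two-forms, and she asked whether some refinement of $\psi_2^2$ is injective.

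Later work, by Asakura [3], Green and Griffiths [13], Lewis [18] and M. Saito [22], took another route. One spreads the pair $(S,z)$ out to a family over a variety defined over $\overline{\mathbb Q}$, and takes the Deligne class of the total cycle, or a variant of it. This class sees cycles that Mumford's forms miss ([3], [14]), and it is a complete invariant if the Bloch-Beilinson conjecture over $\overline{\mathbb Q}$ holds. It is a global invariant of the family, whereas $\psi_2^2(z)$ is computed from the periods of one member. Saito points out the difficulty of comparing the two in the introduction of [22], and we know of no comparison beyond Voisin's.

Our main result is such a comparison. Call a subset of a real analytic manifold *thin* if it lies in a countable union of locally closed real analytic submanifolds of positive codimension. A thin set is meagre and has measure zero. We write $H_{\mathcal H}$ for absolute Hodge cohomology, which is Deligne cohomology for the projective varieties and degrees considered here.

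THEOREM 1. *Let $\mathcal S\to B$ be a smooth projective family of connected surfaces over a smooth connected complex variety. Let $\mathcal Z\in \mathrm{CH}^2(\mathcal S)$ be a cycle whose restrictions $z_b$ lie in $\mathrm{CH}_0(S_b)_{\rm alb}$. If the set*

$$\{b\in B:\ \psi_2^2(z_b)=0\}$$

*is not thin, then the class of $\mathcal Z$ in $H^4_{\mathcal H}(\mathcal S_{B^0},\mathbb Q(2))$ is zero for some dense Zariski open set $B^0\subset B$.*

For a cycle $z$ on a complex surface, let

$$\Psi(z)=\big(\psi_2^2(z^\sigma)\big)_{\sigma\in {\rm Aut}(\mathbb C/\overline{\mathbb Q})}\in\prod_\sigma J_2^2(S^\sigma).$$

The conjugates of $(S,z)$ fill up the complement of a thin set in the base of its spread. So Theorem 1 says, unconditionally, that this refinement of Green's map detects every cycle detected by the Deligne class of the spread. We recall the conjecture of Bloch and Beilinson (cf. [5]) in codimension two.

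(BB) *For every smooth projective variety $Y$ over $\overline{\mathbb Q}$, the cycle map $\mathrm{CH}^2(Y)\to H^4_{\mathcal H}(Y_{\mathbb C},\mathbb Q(2))$ is injective.*

THEOREM 2. *Assume* (BB). *Let $k$ be an algebraic closure of $\overline{\mathbb Q}(t_1,\dots,t_n)$ and let $S$ be a smooth projective surface over $k$. There is a thin set $\Theta\subset\mathbb C^n$ such that, for every $\overline{\mathbb Q}$-embedding $\iota:k\to\mathbb C$ with $\iota(t)\notin\Theta$, Green's map for the complex surface $S_\iota$ is injective on $\mathrm{CH}_0(S)_{\rm alb}$. In particular, $\Psi$ is injective for every complex surface.*

Our last result is again unconditional. It shows that on a Jacobian, Voisin's construction accounts for the whole kernel up to a countable group. Let $\phi:C\to S$ be a morphism from a smooth projective curve, and let $P$ be the identity component of ${\rm Ker}(J(C)\to {\rm Alb}(S))$. Green's extension class, recalled below, is a linear map $e$ on $H_1(P,\mathbb Q)$. Let $P_\phi\subset P$ be the real subtorus whose rational homology is ${\rm Ker}\,e$.

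THEOREM 3. *The kernel of $\psi_2^2\circ\phi_*:P\to J_2^2(S)$ is a countable union of translates of $P_\phi$.*

Thus, granting (BB), Green's conjecture is true for almost every complex embedding of a given field of definition, and Voisin's question has a positive answer. We do not prove injectivity without (BB); see Remark 1.

The paper is organized as follows. Section 2 uses the Ax-Schanuel theorem to prove a statement about normal functions whose cup square is zero (Proposition 1). Section 3 deduces from it the Hodge-theoretic form of Theorem 1 (Proposition 2). Theorems 1 and 2 are proved in Section 4, and Theorem 3 in Section 5.

We end the introduction by recalling the definition of $\psi_2^2$, in homological notation.

If $M$ is a Hodge structure of weight $-1$, then $M_{\mathbb C}=F^0\oplus\overline{F^0}$, so that

$${\rm Ext}^1_{\rm MHS}(\mathbb Q,M)=M_{\mathbb C}/(F^0+M_{\mathbb Q})=M\otimes\mathbb R/\mathbb Q .$$

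Call a polarizable Hodge structure *transcendental* if its types are among $(0,-2)$, $(-1,-1)$, $(-2,0)$ and it has no nonzero rational class of type $(-1,-1)$. An example is $T(S)=H_2(S,\mathbb Q)/NS(S)_{\mathbb Q}$.

A *triple* $(C,\phi,Z)$ consists of a smooth projective curve $C$, possibly disconnected, a morphism $\phi:C\to S$, and a zero-cycle $Z$ of degree zero on each component of $C$, with $\phi_*Z\in\mathrm{CH}_0(S)_{\rm alb}$. Put $H={\rm Ker}(H_1(C)\to H_1(S))$. The Abel-Jacobi class of $Z$ is an element $f\in H\otimes\mathbb R/\mathbb Q$. The second homology of the mapping cone of $\phi$ is an extension of $H$ by $H_2(S)/\phi_*H_2(C)$. It gives

$$e\in{\rm Ext}^1_{\rm MHS}(H,T(S))={\rm Hom}(H,T(S))\otimes\mathbb R/\mathbb Q .$$

Contracting, we get $e\cdot f\in T(S)\otimes\mathbb R/\mathbb Q\otimes\mathbb R/\mathbb Q$. The group $J_2^2(S)$ is the quotient of this vector space by the span of the products $e\cdot f$ for which the cycle $\phi_*Z$ is zero. By definition, $\psi_2^2(\phi_*Z)$ is the class of $e\cdot f$.

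Taking disjoint unions of curves, we see that

(1.1) *if $\psi_2^2(z)=0$, there is a triple with $\phi_*Z=z$ and $e\cdot f=0$.*

Give $M=H\oplus{\rm Hom}(H,T(S))$ the alternating form

$$[(h,\epsilon),(h',\epsilon')]=\epsilon(h')-\epsilon'(h),\tag{1.2}$$

with values in $T(S)$. Let $\Lambda\subset H$ be the smallest rational subspace such that $f\in\Lambda\otimes\mathbb R/\mathbb Q$. The coordinates of $f$ in a basis of $\Lambda$ are linearly independent over $\mathbb Q$. So $e\cdot f=0$ means that $e$ vanishes on $\Lambda$. Taking $L=\Lambda\oplus{\rm Hom}(H/\Lambda,T(S))$, we find that

(1.3) *if $e\cdot f=0$, then $(f,e)\in L\otimes\mathbb R/\mathbb Q$ for a rational isotropic subspace $L\subset M$.*

The subspace $L$ need not be a Hodge substructure. This is the source of Voisin's counterexample, and it is the difficulty we have to overcome.

## 2. Normal functions of square zero

All base varieties are smooth, connected and quasi-projective. A *variation* is an admissible, graded-polarizable variation of rational mixed Hodge structure whose monodromy preserves a lattice. The groups ${\rm Ext}^i_X$ are taken in the derived category of mixed Hodge modules on $X$ [21]. For variations, ${\rm Ext}^1_X$ classifies extensions of variations.

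Let $E$ be a variation on $X$, and let $G$ be the identity component of the Zariski closure of its monodromy group. A point of $X$ is *generic* if its Mumford-Tate group is the generic one. We use the following known results.

(a) The nongeneric points form a countable union of proper algebraic subvarieties [7].

(b) At a generic point $x$, the group $G$ is a normal subgroup of the Mumford-Tate group [1]. Hence ${\rm Lie}\,G$ is a mixed Hodge substructure of ${\rm End}(E_x)$, and every mixed Hodge substructure of $E_x$ extends to a subvariation on a finite étale cover of $X$.

(c) Pure variations are semisimple [9]. By the theorem of the fixed part, an extension of $\mathbb Q$ by a variation $M$ which splits as a local system comes from ${\rm Ext}^1_{\rm MHS}(\mathbb Q,H^0(X,M))$. We call such an extension *constant*. Also, ${\rm Ext}^2_{\rm MHS}=0$.

(d) (Ax-Schanuel; [8], [10], see also [4].) Trivialize the local system on a ball $\Omega\subset X$. The period map $\Phi$ sends $\Omega$ into a single $G(\mathbb C)$-orbit $\check D$ of flags. If an irreducible analytic set $\mathcal V\subset\Omega$ is Zariski dense in $X$, then the Zariski closure in $X\times\check D$ of the graph of $\Phi_{|\mathcal V}$ has dimension at least $\dim\mathcal V+\dim\check D$.

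We need (d) in the following form.

LEMMA 1. *Let $Q$ be an affine space and $\Sigma\subset\check D\times Q$ a closed algebraic subset. Let $\mathcal V$ be an irreducible component of*

$$\{(x,q)\in\Omega\times Q:\ (\Phi(x),q)\in\Sigma\}$$

*whose projection is Zariski dense in $X$. Then the Zariski closure $\Sigma'$ of the image of $\mathcal V$ in $\Sigma$ is an irreducible component of $\Sigma$, and*

$$\dim\mathcal V=\dim X+\dim\Sigma'-\dim\check D.$$

*In particular, $\Sigma'$ is stable under any connected algebraic group acting on $\Sigma$.*

*Proof.* The smooth locus of the Zariski closure of $\mathcal V$ in $X\times Q$ dominates $X$. So the pull-back of $E$ to it has the same group $G$, and (d) gives

$$\dim\mathcal V+\dim\check D\le\dim X+\dim\Sigma'.$$

Let $\Sigma''$ be a component of $\Sigma$ containing $\Sigma'$. Then $\mathcal V$ is a component of the inverse image of $\Sigma''$. Since $\check D\times Q$ is smooth,

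$$\dim\mathcal V\ge\dim X+\dim\Sigma''-\dim\check D .$$

The two inequalities give the lemma. $\square$

Now let $M$ be a pure variation of weight $-1$, and let $u\in{\rm Ext}^1_X(\mathbb Q,M)$ be a normal function, represented by

$$0\to M\to E\to\mathbb Q\to0 .$$

On $\Omega$, choose a flat rational lift of $1$ to $E$, still denoted by $1$. For each $x\in\Omega$ there is a unique $\beta(x)\in M_{\mathbb R}$ with $1+\beta(x)\in F^0E_x$. The *Betti map* $\beta$ is real analytic, and $u(x)$ is the class of $\beta(x)$ in $M\otimes\mathbb R/\mathbb Q$.

Let $U\subset G$ be the subgroup acting trivially on $M$. The map $g\mapsto g(1)-1$ identifies $U$ with a subspace of $M$, and this subspace is a subvariation by (b). The group $G/U$ is reductive, so the local system $E/U$ splits. By (c), $u$ is constant modulo $U$. In particular

$$\beta(x)-\beta(x')\in U_{\mathbb R}\qquad (x,x'\in\Omega).\tag{2.4}$$

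Suppose we are given an alternating morphism of variations $[\ ,\ ]:M\otimes M\to T$, where $T$ is pure of weight $-2$. Let $E'$ be the extension of $M$ by $T$ obtained by pushing out

$$0\to M\otimes M\to E\otimes M\to M\to 0$$

along the bracket. The Yoneda product of $E'$ and $E$ is the *square*

$$[u,u]\in{\rm Ext}^2_X(\mathbb Q,T).$$

The flat splitting $m\mapsto 1\otimes m$ identifies $E'$ with $M\oplus T$ on $\Omega$. For any $a\in M_{\mathbb C}$ with $1+a\in F^0E_x$, we then have

$$F^jE'_x=\{m+[a,m]+t:\ m\in F^jM_x,\ t\in F^jT_x\}.\tag{2.5}$$

For an affine subspace $A\subset M_{\mathbb C}$, write $\vec A$ for its direction and put

$$\mathcal I(A)=\{(x,a)\in\Omega\times A:\ 1+a\in F^0E_x\}.$$

This is a complex analytic set.

PROPOSITION 1. *Suppose that $T$ is constant and transcendental, that $[u,u]=0$, and that $\vec A$ is isotropic. Suppose also that some irreducible component $\mathcal V$ of $\mathcal I(A)$ has Zariski dense projection to $X$. Then*

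$$[\beta(x),\gamma]\in T_{\mathbb Q}\qquad\text{for all } x\in\Omega,\ \gamma\in U_{\mathbb Q}.$$

The idea is as follows. The vanishing of $[u,u]$ produces a variation with three weights, and hence a new period $\pi$. Transversality gives $d\pi=[a,da]$ modulo $F^{-1}T$. This is a primitive of the form $de\wedge df$ which Voisin uses in [23, Proposition 2]. On $\mathcal V$ the equation can be integrated, and Lemma 1 then shows that $\pi$ has no monodromy of its own. The last step is the computation familiar from the deficient points of Jacquinot and Ribet [15].

*Proof.* Since $[u,u]=0$, the class of $E'$ lifts to ${\rm Ext}^1_X(E,T)$. We obtain a variation $\tilde E$ with $\tilde E/T=E$ and $W_{-1}\tilde E=E'$. Lift $1$ to a flat rational section of $\tilde E$ on $\Omega$, so that $\tilde E=\mathbb Q\oplus M\oplus T$ there. Let $\tilde G$ be the connected monodromy group of $\tilde E$, and let $\check D$ be its orbit of flags.

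Put

$$\Sigma=\{(F,a)\in\check D\times A:\ 1+a\in F^0+T_{\mathbb C}\}.$$

Every $F\in\check D$ induces the given filtration on $T$. So $\Sigma$ is closed, and there is a regular function $\pi:\Sigma\to T_{\mathbb C}/F^0T$ defined by $1+a+\pi\in F^0$. The inverse image of $\Sigma$ in $\Omega\times A$ is $\mathcal I(A)$.

Take a holomorphic arc in $\mathcal V$, and lift $\pi$ holomorphically to $T_{\mathbb C}$ along it. By Griffiths transversality, the derivative $a'+\pi'$ lies in $F^{-1}E'$. By (2.5),

$$\pi'\equiv[a,a']\pmod{F^{-1}T}.$$

Fix $a_0\in A$. As $\vec A$ is isotropic, $[a,a']=[a_0,a']$. Therefore the function

$$\pi-[a_0,a]\ \bmod F^{-1}T\tag{2.6}$$

is constant on $\mathcal V$, and hence on the Zariski closure $\Sigma'$ of its image.

Let $T_0$ be the kernel of $\tilde G\to G$. It acts trivially on $E'$, which is a quotient of $(E\otimes M)\oplus T$. So $T_0$ is a rational subspace of $T$, acting by $1\mapsto1+t$. It preserves $\Sigma$, and the element $t$ adds $t$ to the function (2.6). By Lemma 1 it preserves $\Sigma'$. Hence $T_0\subset F^{-1}T$. A rational class in $F^{-1}T$ has type $(-1,-1)$, so $T_0=0$.

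Thus $\tilde G\cong G$. Every $\gamma\in U$ lifts to a unique $X_\gamma\in{\rm Lie}\,\tilde G\cap W_{-1}{\rm End}(\tilde E)$, and

$$X_\gamma(1)=\gamma+\lambda(\gamma),\qquad X_\gamma(m)=[\gamma,m]\quad(m\in M),\qquad X_\gamma(T)=0,$$

where $\lambda:U\to T$ is linear and defined over $\mathbb Q$.

Let $x\in\Omega$ be generic for $\tilde E$. By (b), $X_\gamma\mapsto\gamma$ is a bijective morphism of mixed Hodge structures at $x$, hence an isomorphism. So if $\gamma\in F^jU_x$, then $X_\gamma$ maps $F^0\tilde E_x$ into $F^jE'_x$. Applying it to an element of $F^0\tilde E_x$ above $1+\beta(x)$ gives

$$\gamma+\lambda(\gamma)+[\gamma,\beta(x)]\in F^jE'_x .$$

By (2.5), this means that $\lambda(\gamma)-2[\beta(x),\gamma]\in F^jT$.

So $\lambda-2[\beta(x),\cdot\,]$ is a real element of $F^0{\rm Hom}(U_x,T)$. This Hodge structure has weight $-1$, so the element is zero. By continuity, $2[\beta(x),\gamma]=\lambda(\gamma)$ for all $x\in\Omega$. $\square$

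## 3. The isotropic points of a normal function

In this section $T$ is a pure variation on $B$ whose generic fibres are transcendental, and $\xi\in{\rm Ext}^2_B(\mathbb Q,T)$.

A *presentation* of $\xi$ consists of a dominant morphism $p:W\to B$, a pure variation $M$ of weight $-1$ on $W$, an alternating morphism $M\otimes M\to p^*T$, and a normal function $u$ of $M$. We require that:

- $[u,u]=2p^*\xi$;
- $M$ has an isotropic subvariation $M'$ such that the types of $M/M'$ are among $(0,-1)$ and $(-1,0)$.

A point $w\in W$ is *isotropic* if $u(w)\in L\otimes\mathbb R/\mathbb Q$ for some rational isotropic subspace $L\subset M_w$.

PROPOSITION 2. *If $\xi$ has a presentation whose isotropic points have an image in $B$ which is not thin, then $\xi$ vanishes on a dense Zariski open subset of $B$.*

We first make the presentation as small as possible. Since $[u,u]$ vanishes on the fibres of $p$, Proposition 1 applies on them, and we use it to show that the Betti map is constant on a real analytic family of isotropic points. We then move this family to an algebraic subvariety on which $u$ is constant. This last step is of the kind used for Betti maps in [2] and [11].

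Among the presentations satisfying the hypothesis, choose one with $\dim W$ minimal, and then with ${\rm rk}\,M$ minimal. Generic points of $W$ are taken with respect to $E\oplus p^*T$.

Locally, the isotropic points form the countable union of the real analytic sets $\beta^{-1}(m+L_{\mathbb R})$, with $m$ and $L$ rational. Stratify these sets by the rank of $p$, and change the lift of $1$ so as to remove $m$. We find a ball $\Omega\subset W$, a rational isotropic subspace $L$, and a connected real analytic submanifold $V\subset\Omega$ such that

$$p_{|V}\text{ is a submersion},\qquad \beta(V)\subset L_{\mathbb R}.$$

LEMMA 2. (i) *$V$ is Zariski dense in $W$.*

(ii) *Let $w$ be generic and let $N\subset M_w$ be a Hodge substructure with $[\beta(w),N_{\mathbb Q}]\subset T_{\mathbb Q}$. Then $N=0$.*

*Proof.* We may restrict the presentation to the smooth locus of the Zariski closure of $V$. So (i) follows from the minimality of $\dim W$.

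The radical of the bracket is a subvariation, and the quotient by it is again a presentation satisfying the hypothesis. So the radical is zero.

In (ii), the assumption says that $u(w)$ dies under the morphism $M_w\to{\rm Hom}(N,T_{p(w)})$. So $u(w)$ comes from the Hodge substructure $N^\perp$. By (b), on a finite étale cover of $W$, $N^\perp$ extends to a subvariation and $u$ comes from a normal function of it. This is a presentation, and isotropic points stay isotropic, because

$$(L_1\otimes\mathbb R/\mathbb Q)\cap(N^\perp\otimes\mathbb R/\mathbb Q)=(L_1\cap N^\perp)\otimes\mathbb R/\mathbb Q$$

for every rational subspace $L_1$. By minimality $N^\perp=M_w$. So $N$ lies in the radical and is zero. $\square$

Let $A_0\subset L_{\mathbb R}$ be the real affine span of $\beta(V)$. By (2.4), $\vec A_0\subset U_{\mathbb R}$.

In the next two lemmas, $A\subset M_{\mathbb R}$ is any real affine subspace containing $A_0$ whose direction is isotropic. We denote by $\mathcal V$ an irreducible component of $\mathcal I(A_{\mathbb C})$ containing all the points $(v,\beta(v))$, $v\in V$. It exists because $V$ is a connected real analytic manifold.

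LEMMA 3. *For every $(x,a)\in\mathcal V$, we have $\beta(x)\in A_0$.*

*Proof.* Let $v\in V$ be a generic point of $W$, and let $b=p(v)$. Let $\mathcal W$ be an irreducible component of the fibre $\mathcal V_b$ passing through $(v,\beta(v))$. We claim that $\beta(x)$ is constant on $\mathcal W$.

Let $X\subset p^{-1}(b)$ be the smooth locus of the Zariski closure of the projection of $\mathcal W$. On $X$, the variation $p^*T$ is constant and transcendental. The class $[u,u]$ is pulled back from the point $b$, so it is zero by (c). Hence Proposition 1 applies on a ball of $X$.

Let $U_X$ be the subvariation attached to $u_{|X}$ as in Section 2. The closure of $X$ contains $v$, so by (a) the ball contains generic points of $W$. At such a point, Proposition 1 and Lemma 2 give $U_X=0$. By (2.4), $\beta(x)$ is constant on an open subset of $\mathcal W$, and hence on $\mathcal W$. This proves the claim.

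Put $r=\dim\mathcal V-\dim B$, so that $\dim\mathcal W\ge r$. Consider the real analytic set

$$\mathcal V'=\{(x,a)\in\mathcal V:\ \beta(x)\in A_0\}.$$

By the claim, its fibre over $p(v)$ has real dimension at least $2r$ for every generic $v\in V$. By (a) and Lemma 2 (i), the nongeneric points are thin in $V$. Since $p_{|V}$ is a submersion, the points $p(v)$ so obtained form a set which is not thin. It follows that

$$\dim_{\mathbb R}\mathcal V'\ge 2r+2\dim B=\dim_{\mathbb R}\mathcal V.$$

So $\mathcal V'$ contains an open subset of the smooth locus of $\mathcal V$. That locus is connected and dense, so $\mathcal V'=\mathcal V$. $\square$

LEMMA 4. *We have $U_{\mathbb R}\cap\vec A=\vec A_0$. Moreover, there is a generic point $x_0\in\Omega$ with $\beta(x_0)\in A_0$ such that $\vec A_{0,\mathbb C}$ is the sum of its intersections with $F^0M_{x_0}$ and $\overline{F^0M_{x_0}}$.*

*Proof.* Choose a smooth point $(x_0,a_0)$ of $\mathcal V$ with $x_0$ generic. Consider flags $F_1,F_2\in\check D$ for which $F_1^0M$ and $\overline{F_2^0M}$ are complementary. Let $\beta(F_1,F_2)$ be the unique $m\in M_{\mathbb C}$ with $1+m\in F_1^0\cap\overline{F_2^0}$.

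For two points $(x_1,a_1)$ and $(x_2,a_2)$ of $\mathcal V$ near $(x_0,a_0)$, the vector $\beta(\Phi(x_1),\Phi(x_2))$ is holomorphic in the first point and antiholomorphic in the second. On the diagonal it lies in $A_0$, by Lemma 3. Hence it always lies in $A_{0,\mathbb C}$.

Let

$$\Sigma=\{(F,a)\in\check D\times A_{\mathbb C}:\ 1+a\in F^0\},$$

and let $\Sigma'$ be the Zariski closure of the image of $\mathcal V$. The function $F\mapsto\beta(F,\Phi(x_0))$ is rational. By what we have just seen, it takes values in $A_{0,\mathbb C}$ at every point of $\Sigma'$ where it is defined.

The group $U_{\mathbb C}\cap\vec A_{\mathbb C}$ acts on $\Sigma$ by $(F,a)\mapsto(\gamma F,a+\gamma)$. By Lemma 1, it preserves $\Sigma'$. Write an element of this group as $\gamma=\gamma^++\gamma^-$, with $\gamma^+\in F^0M_{x_0}$ and $\gamma^-\in\overline{F^0M_{x_0}}$. Then

$$\beta(\gamma\Phi(x_0),\Phi(x_0))=\beta(x_0)+\gamma^- .$$

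So $\gamma^-\in\vec A_{0,\mathbb C}$. Applying this to $\bar\gamma$ and conjugating gives $\gamma^+\in\vec A_{0,\mathbb C}$. Since $\vec A_0\subset U_{\mathbb R}\cap\vec A$, both assertions follow. $\square$

Since $M$ may have level greater than one, Lemma 4 does not yet say that $\vec A_0$ is a Hodge substructure. The subvariation $M'$ is needed for this.

LEMMA 5. *Let $L_0\subset M_x$ be a rational isotropic subspace such that $L_{0,\mathbb C}$ is the sum of its intersections with $F^0$ and $\overline{F^0}$. Then $L_0$ is contained in an isotropic Hodge substructure of $M_x$.*

*Proof.* We drop the index $x$. The image of $L_0$ in $M/M'$ is a Hodge substructure, so $L_0+M'$ is one too. As $M'$ is isotropic,

$$N_0:=M'\cap L_0^\perp=M'\cap(L_0+M')^\perp$$

is a Hodge substructure. The subspace $N=L_0+N_0$ is isotropic, and we show that it is a Hodge substructure.

Let $y\in L_{0,\mathbb C}\cap F^0$. Write $y=y_0+y_1$, with $y_0$ of type $(0,-1)$ and $y_1\in F^1M\subset M'_{\mathbb C}$. It suffices to prove that $y_1$ is orthogonal to $L_0$. Indeed $N_{\mathbb C}$ is then spanned by $N_{0,\mathbb C}$, the elements $y_0$ and their conjugates.

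If $y'\in L_{0,\mathbb C}\cap F^0$, then $[y_1,y']\in F^1T=0$.

If $y'\in L_{0,\mathbb C}\cap\overline{F^0}$, write $y'=y'_0+y'_1$, with $y_0'$ of type $(-1,0)$ and $y'_1\in\overline{F^1M}\subset M'_{\mathbb C}$. Then $[y_1,y_1']=0$, and

$$0=[y,y']=[y_1,y'_0]+[y_0,y'_0]+[y_0,y'_1].$$

The three terms have types $(0,-2)$, $(-1,-1)$ and $(-2,0)$, so each of them is zero. Hence $[y_1,y']=0$. $\square$

LEMMA 6. *The Betti map is constant on $V$.*

*Proof.* Apply Lemma 4 to $A=L_{\mathbb R}$. It shows that $\vec A_0=L_{0,\mathbb R}$, where $L_0=U\cap L$, and that Lemma 5 applies to $L_0$ at a generic point $x_0$ with $\beta(x_0)\in A_0$. Let $N\supset L_0$ be an isotropic Hodge substructure of $M_{x_0}$.

Apply Lemma 4 again, now to $A=\beta(x_0)+N_{\mathbb R}$. It gives $U\cap N=L_0$. So $L_0$ is itself a Hodge substructure of $M_{x_0}$.

Finally, $[\beta(x_0),L_0]=0$, because both $\beta(x_0)$ and $L_0$ lie in $L_{\mathbb R}$. By Lemma 2, $L_0=0$. $\square$

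*Proof of Proposition* 2. Let $\beta_0$ be the value of $\beta$ on $V$, and let $2g$ be the rank of $U$. The set

$$\beta^{-1}(\beta_0)=\{x\in\Omega:\ 1+\beta_0\in F^0E_x\}$$

is complex analytic. Let $\mathcal V$ be an irreducible component of it containing $V$. We apply Lemma 1 with $Q$ a point and $\Sigma=\{F\in\check D:\ 1+\beta_0\in F^0\}$.

If $\gamma\in U_{\mathbb C}$ and both $F$ and $\gamma F$ lie in $\Sigma$, then $\gamma\in F^0\cap U_{\mathbb C}$. This space has dimension $g$. So the fibres of the action map $U_{\mathbb C}\times\Sigma'\to\check D$ have dimension at most $g$, and $\dim\Sigma'\le\dim\check D-g$. Lemma 1 now gives

$$\dim\mathcal V\le\dim W-g .\tag{3.7}$$

By (2.4), $\mathcal I(\beta_0+U_{\mathbb C})$ is an affine bundle over $\Omega$ with fibres $\beta(x)+F^0U_x$. So it is a complex manifold of dimension $\dim W+g$. Consider the holomorphic map

$$\mathcal I(\beta_0+U_{\mathbb C})\to B\times(\beta_0+U_{\mathbb C}),\qquad (x,a)\mapsto(p(x),a).$$

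Let $x$ be a general point of $\mathcal V$. It lies on no other component of $\beta^{-1}(\beta_0)$, and $p_{|\mathcal V}$ is a submersion there. By (3.7), the fibre of the map through $(x,\beta_0)$ has dimension at most $\dim W-g-\dim B$ at that point. This number is the difference between the dimensions of source and target. Hence the map is open near $(x,\beta_0)$.

Split $M=U\oplus M_c$ as a variation, and write $u=u_U+u_c$. We saw in Section 2 that $u_c$ is constant. By openness, we can choose $a\in\beta_0+U_{\mathbb R}$, with rational $U$-component, such that $p(\beta^{-1}(a))$ contains an open subset of $B$. Some irreducible component of $\beta^{-1}(a)$ then has a Zariski closure which dominates $B$. Let $B'$ be the smooth locus of this closure.

The extension $u_U$ splits at every point of $\beta^{-1}(a)$, and so at a generic point of $B'$. By (b), it splits after we replace $B'$ by a finite étale cover. On $B'$ we therefore have

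$$2p^*\xi=[u_c,u_c].$$

The right side comes from ${\rm Ext}^2_{\rm MHS}(\mathbb Q,H^0(W,p^*T))$, which is zero.

After cutting $B'$ by general hypersurfaces and shrinking it, we may assume that it is finite étale over a dense open set $B^0\subset B$. Taking the trace gives $\xi_{|B^0}=0$. $\square$

## 4. The comparison of $\psi_2^2$ with the Deligne class

Let $\rho:\mathcal S\to B$ and $\mathcal Z$ be as in Theorem 1. We may assume $B$ quasi-projective. Write $H_i$ for the variation with fibres $H_i(S_b,\mathbb Q)$. Let $T$ be the quotient of $H_2$ by its largest subvariation of type $(-1,-1)$. Then $T_b=T(S_b)$ for very general $b$, and for all $b$ if the family of surfaces is constant.

We use cycle classes in the theory of mixed Hodge modules. They are compatible with pull-backs, proper push-forwards and correspondences ([21], [22, §§1, 3]). By the decomposition theorem,

$$R\rho_*\mathbb Q(2)[4]\cong\bigoplus_iH_i[i].$$

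So the Leray filtration of $H^4_{\mathcal H}(\mathcal S,\mathbb Q(2))$ has graded pieces ${\rm Ext}^i_B(\mathbb Q,H_i)$. The components of the class of $\mathcal Z$ for $i=0$ and $i=1$ are its degree and its Albanese normal function, and both are zero. Let

$$\xi\in{\rm Ext}^2_B(\mathbb Q,T)$$

be the image of its component for $i=2$.

A *family of triples* for $\mathcal Z$ consists of:

- a morphism $p:W\to B$ whose image contains a point $b$ with $T_b=T(S_b)$;
- a smooth projective family of curves $\mathcal C\to W$ and a $W$-morphism $\phi:\mathcal C\to\mathcal S_W$;
- a class $Z\in\mathrm{CH}^1(\mathcal C)$, of degree zero on each component of each fibre, with $\phi_*Z=\mathcal Z_W$ in $\mathrm{CH}^2(\mathcal S_W)$.

By the first condition, the classes of the curves map to zero in $p^*T$. So the construction of Section 1 gives a variation $H$ on $W$, and classes $f\in{\rm Ext}^1_W(\mathbb Q,H)$ and $e\in{\rm Ext}^1_W(H,p^*T)$. Put $M=H\oplus{\rm Hom}(H,p^*T)$, with the bracket (1.2), and put $u=(f,e)$.

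LEMMA 7. (i) *For a family of triples, $[u,u]=2p^*\xi$.*

(ii) *There are countably many families of triples with the following property. Every $b$ such that $T_b=T(S_b)$ and $\psi_2^2(z_b)=0$ is the image of an isotropic point of one of them.*

*Proof.* (i) Decompose the direct images for $\mathcal C$ and for $\mathcal S_W$. The class of $Z$ has two components: $f$, and an element of ${\rm Ext}^2_W(\mathbb Q,H_2(\mathcal C/W))$. The second contributes nothing to $p^*\xi$, since $H_2(\mathcal C/W)\to p^*T$ is zero.

The component $H[1]\to p^*T[2]$ of $\phi_*$ is the extension class of the homology of the cone. With the corresponding choice of sign, it is $e$. Hence $p^*\xi=e\circ f$. The cup product of classes of degree one is anticommutative, so the two terms of (1.2) contribute equally to $[u,u]$. Thus $[u,u]=2\,e\circ f$.

(ii) Let $k_0\subset\mathbb C$ be a countable algebraically closed field of definition for $B$, $\mathcal S$ and $\mathcal Z$. Given $b$, choose a triple as in (1.1). The point $b$, the triple and a rational equivalence between $\phi_*Z$ and $z_b$ are defined over a finitely generated extension of $k_0$. Spreading out, we get a family of triples defined over $k_0$, with a point $w$ above $b$ at which $e\cdot f=0$. By (1.3), $w$ is isotropic. There are only countably many such families over $k_0$. $\square$

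*Proof of Theorem* 1. The points with $T_b\neq T(S_b)$ form a thin set. By Lemma 7, there is therefore a family of triples whose isotropic points have an image which is not thin. In particular $p$ is dominant. This family is a presentation of $\xi$, with $M'={\rm Hom}(H,p^*T)$. By Proposition 2, we have $\xi=0$ after shrinking $B$.

The geometric generic fibre of $\mathcal S$ carries a self-correspondence $\varpi$ which acts as the identity on the Albanese kernel, and on homology as the projector onto the transcendental part of $H_2$ [17]. Shrink $B$ again and pass to a finite étale cover, which is harmless by a trace argument. Then $\varpi$ is defined over $B$, and $\varpi_*\mathcal Z=\mathcal Z$.

The correspondence $\varpi$ preserves the Leray filtration. Since $\xi=0$, it sends the class of $\mathcal Z$ into the third step. It acts as zero on the graded pieces with $i=3$ and $i=4$. So the class of $\mathcal Z=\varpi_*^3\mathcal Z$ is zero. $\square$

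For a family defined over $\overline{\mathbb Q}$, the open set $B^0$ obtained above is a priori defined only over $\mathbb C$. The next lemma removes this difficulty, and also passes to a projective model. A similar reduction in codimension two appears in [22, Theorem 0.4].

Let $Y\to\bar B$ be a surjective morphism of smooth projective varieties over $\overline{\mathbb Q}$, with $d=\dim Y\geq 3$. Call a cycle *vertical* if its support does not dominate $\bar B$.

LEMMA 8. *Let $\mathcal Z\in\mathrm{CH}^2(Y)$. Suppose that its class in $H^4_{\mathcal H}(Y^0,\mathbb Q(2))$ is zero, where $Y^0$ is the inverse image of a dense open subset of $\bar B_{\mathbb C}$. Then $\mathcal Z$ has the same Deligne class as a vertical cycle defined over $\overline{\mathbb Q}$.*

*Proof.* We first find a vertical cycle over $\mathbb C$. We may assume that $D=Y_{\mathbb C}-Y^0$ is a divisor. Let $\tilde D$ be a desingularization of it.

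By [9], the kernel of $H^j(Y)\to H^j(Y^0)$ is the image of $H^{j-2}(\tilde D)$, and so is the lowest weight part of $H^j_D(Y)$. Using the Lefschetz $(1,1)$ theorem, we subtract a divisor on $\tilde D$ from $\mathcal Z$ and make it homologous to zero.

Its Abel-Jacobi class dies in ${\rm Ext}^1_{\rm MHS}(\mathbb Q,H^3(Y^0)(2))$. Modulo the image of ${\rm Pic}^0(\tilde D)$, it is therefore the boundary of a Hodge class in ${\rm Ker}(H^4_D(Y)\to H^4(Y))$. This Hodge class is again that of a divisor on $\tilde D$, and its boundary is the Abel-Jacobi class of that divisor [16, §9]. So $\mathcal Z$ has the Deligne class of a vertical complex cycle $\zeta$.

Now spread $\zeta$ out to a family of vertical cycles over a smooth connected variety $R$ over $\overline{\mathbb Q}$. Let $\zeta_0$ be a member defined over $\overline{\mathbb Q}$. If $R$ is a point, we are done. Otherwise, take a general complete intersection curve $C$ over $\overline{\mathbb Q}$ in a smooth compactification $\bar R$, so that $J(C)$ maps onto ${\rm Alb}(\bar R)$. We obtain $\Gamma\in\mathrm{CH}^2(C\times Y)$, defined over $\overline{\mathbb Q}$, such that all classes in $\Gamma_*J(C)$ are vertical and

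$$AJ(\mathcal Z-\zeta_0)=AJ(\Gamma_*a)\quad\text{for some }a\in J(C)(\mathbb C)\otimes\mathbb Q .$$

It remains to show that $a$ can be taken algebraic. Let $i:D'\to Y$ be the disjoint union of a smooth hyperplane section and a desingularization of a divisor containing the projection of the support of $\Gamma$. We take both over $\overline{\mathbb Q}$, and write $h$ for the hyperplane class.

The Hodge structure $i_*H^1(D')\subset H^3(Y)$ contains $\Gamma_*H^1(C)$ and $h\cdot H^1(Y)$. So it is the direct sum of $h\cdot H^1(Y)$ and a primitive Hodge substructure. By the Hodge-Riemann relations, the form $\int_Y xy\,h^{d-3}$ is nondegenerate on it. Hence $\theta=h^{d-3}i^*$ is injective on it.

It follows that the homomorphism $\theta\Gamma_*:J(C)\to{\rm Alb}(D')$ has the same kernel as $AJ\circ\Gamma_*$, up to finite index. This homomorphism is defined over $\overline{\mathbb Q}$. Its value at $a$ is the algebraic point ${\rm alb}\,\theta(\mathcal Z-\zeta_0)$. So there is $a'\in J(C)(\overline{\mathbb Q})\otimes\mathbb Q$ with the same value, and $\zeta_0+\Gamma_*a'$ is the required cycle. $\square$

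*Proof of Theorem* 2. For $n=0$, (BB) says that the Albanese kernel is zero. So assume $n\geq1$.

Let $z\in\mathrm{CH}_0(S)_{\rm alb}$ be nonzero. Spread $(S,z)$ out to $(\mathcal S,\mathcal Z)$ over a variety $B$ which is étale over $\mathbb A^n_{\overline{\mathbb Q}}$ and whose function field lies in $k$. An embedding $\iota$ defines a point $b\in B(\mathbb C)$ above $\iota(t)$, and $(S_b,z_b)=(S_\iota,z_\iota)$.

Suppose the set of $b$ with $\psi^2_2(z_b)=0$ were not thin. By Theorem 1 and Lemma 8, an extension of $\mathcal Z$ to a smooth projective model would have the Deligne class of a vertical cycle over $\overline{\mathbb Q}$. By (BB) it would be rationally equivalent to that cycle, and so $z$ would be zero.

The set is therefore thin, and so is its image in $\mathbb C^n$. Since $\mathrm{CH}_0(S)$ is countable, the union $\Theta$ of these images over all nonzero $z$ is thin. This proves the first assertion.

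Any complex pair $(S,z)$ is defined over a subfield of $\mathbb C$ isomorphic to such a field $k$. Every $\overline{\mathbb Q}$-embedding of this subfield into $\mathbb C$ extends to an automorphism of $\mathbb C$. So the second assertion follows. $\square$

## 5. The kernel of $\psi_2^2$ on a Jacobian

We now prove Theorem 3. For $a\in P_\phi$, the class $f$ lies in $({\rm Ker}\,e)\otimes\mathbb R/\mathbb Q$, so $e\cdot f=0$. Thus the kernel is a subgroup of $P$ containing $P_\phi$, as in [23, §2]. We have to show that it lies in countably many translates of $P_\phi$.

Apply Section 4 with $B=P$ and $\mathcal S=P\times S$. For $\mathcal Z$, take the image of a Poincaré divisor on $P\times C$. This divisor is itself a family of triples over $P$. Write $H_0=H_1(P,\mathbb Q)$, and let $M_0=H_0\oplus{\rm Hom}(H_0,T)$ and $u_0$ be its variation and normal function. The Betti map of $u_0$ is

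$$a\mapsto(\tilde a,\epsilon_0),$$

where $\tilde a\in H_{0,\mathbb R}$ lifts $a$, and the constant $\epsilon_0\in{\rm Hom}(H_0,T)_{\mathbb R}$ lifts $e$.

By Lemma 7 and a stratification, the kernel lies in a countable union of sets $p(V)$ of the following kind. Here $p:W\to P$ is a family of triples, with variation $M$, normal function $u$ and Betti map $\beta$. The set $V\subset W$ is a connected real analytic manifold, and $\beta(V)\subset L_{\mathbb R}$ for a rational isotropic subspace $L$. It suffices to show that $V\to P/P_\phi$ is constant. As this map is real analytic, we may shrink $V$, and replace $W$ by the smooth locus of the Zariski closure of $V$.

On $W$, consider $\hat M=M\oplus M_0$ with the difference of the two brackets, and the normal function $\hat u=(u,p^*u_0)$. By Lemma 7,

$$[\hat u,\hat u]=2p^*\xi-2p^*\xi=0 .$$

Its Betti map $\hat\beta$ sends $V$ into the affine subspace

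$$A=L_{\mathbb C}\times H_{0,\mathbb C}\times\{\epsilon_0\}.$$

The direction of $A$ is rational and isotropic. So Proposition 1 applies to a component of $\mathcal I(A)$ containing the graph of $\hat\beta_{|V}$.

Let $\hat U$ be the subvariation attached to $\hat u$, and let $\gamma=(\ell,h,0)$ be a rational element of $\hat U\cap\vec A$. For $v\in V$ we have $[\beta(v),\ell]=0$. So Proposition 1 gives

$$-\epsilon_0(h)=[\hat\beta(v),\gamma]\in T_{\mathbb Q},$$

that is, $h\in{\rm Ker}\,e$.

By (2.4), the differences $\hat\beta(v)-\hat\beta(v')$, for $v,v'\in V$, are real linear combinations of such elements $\gamma$. Projecting to $H_{0,\mathbb R}$, we conclude that $p(v)-p(v')\in P_\phi$. Theorem 3 is proved. $\square$

*Remark* 1. In Theorem 1, thin sets cannot be replaced by countable unions of proper algebraic subvarieties. Indeed, Voisin's real torus lies in a simple abelian variety, in which it is Zariski dense.

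An unconditional proof that $\Psi$ is injective would have to settle the general form of Bloch's conjecture. By [23, Lemma 1], if a correspondence between two surfaces acts as zero on holomorphic two-forms, then it sends the Albanese kernel into ${\rm Ker}\,\Psi$. Injectivity would force it to act as zero on the Albanese kernel, and to our knowledge this is open when $h^{2,0}\neq0$.
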